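# Minimal multiple blocking sets: a short proof by counting lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishnoi, Mattheus and Schillewaert bounded the size of a minimal $t$-fold blocking set in a finite projective plane, and classified the extremal sets when the order is a prime power. We give a short, self-contained proof of their whole theorem. The bound comes from one count of the lines, in which each line shares a unit weight equally among its points in the set. The classification comes from a symmetry of the parameters that interchanges unitals and complements of Baer subplanes.

## 1. The theorem

A projective plane of order $n$ has $n^2+n+1$ points and as many lines. Each line has $n+1$ points, and each point is on $n+1$ lines.

A *$j$-secant* of a point set $S$ is a line meeting $S$ in exactly $j$ points. The set $S$ is a *minimal $t$-fold blocking set* if every line meets $S$ in at least $t$ points and every point of $S$ lies on a $t$-secant. For square $n$, a *unital* is a set of $n\sqrt n+1$ points meeting every line in $1$ or $\sqrt n+1$ points, and a *Baer subplane* is a subplane of order $\sqrt n$.

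We take $1\le t\le n$; the trivial case $t=n+1$ is treated in Remark 1. Put

$$K=\frac{t+1+\sqrt{4tn-(3t+1)(t-1)}}{2}.$$

The radicand equals $(t+1)^2+4t(n-t)$. So $K\ge t+1$, and $K$ is the larger root of

$$X(X-t-1)=t(n-t).$$

**Theorem** (Bishnoi, Mattheus and Schillewaert [2, Theorem 1.1]). *Let $S$ be a minimal $t$-fold blocking set in a projective plane of order $n$.*

**(i)** *We have*
$$|S|\le t+(K-1)n=\tfrac12 n\sqrt{4tn-(3t+1)(t-1)}+\tfrac12(t-1)n+t .$$

**(ii)** *If equality holds, every line meets $S$ in exactly $t$ or $K$ points.*

**(iii)** *If equality holds and $n$ is a prime power, then one of the following occurs:*

- *$t=1$, $n$ is a square, and $S$ is a unital;*
- *$t=n-\sqrt n$, $n$ is a square, and $S$ is the complement of a Baer subplane;*
- *$t=n$, and $S$ is the plane with one point removed.*

### Previous proofs

The case $t=1$ is due to Bruen and Thas [3]. For general $t$, the paper [2] gives two proofs of (i) and (ii).

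The first uses Haemers' incidence bound for designs [4], a form of the expander mixing lemma, together with its equality case.

The second [2, Section 5] uses the variance trick, and is the simplest earlier proof that I know. It computes the zeroth, first and second moments of the intersection numbers, and expands a sum of squares in terms of them. It then bounds that sum from below using the number of $t$-secants, and factors the resulting cubic inequality.

Part (iii) was conjectured by Bishnoi and proved by Schillewaert [6]; the proof also appears in [2, Section 4]. It quotes the fact that $K-t$ divides $n$ (see [5, Section 2]), writes $K-t=p^h$ and $t=\alpha p^l$, and treats four cases according to $h$ and $l$.

### What is new

The contribution of this note is the proof, which simplifies both halves.

- **Parts (i) and (ii)** follow from the arithmetic–harmonic mean inequality, applied to the lines through one point. No eigenvalues, moment equations or count of the $t$-secants are needed. The quadratic defining $K$ appears directly, with nothing to factor.
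- **Part (iii)** uses the parameter $u=n+1-K$. The proof in [2, 6] observes that $t$ divides $d(d-1)$, where $d=K-t$. We show that the cofactor is exactly $u$, so that the equations are symmetric in $t$ and $u$. One divisibility argument then replaces the comparison of exponents and gives both nontrivial families at once.

The proof uses no result from the references, and all of its algebra is written out.

## 2. Proof of (i) and (ii)

Define the real number $k\ge1$ by

$$|S|=t+(k-1)n=kn-(n-t).$$

Fix a point $P\in S$ and a $t$-secant through it. The other $n$ lines through $P$ partition the remaining $(k-1)n$ points of $S$. So, counting $P$, they contain on average $k$ points of $S$. By the arithmetic–harmonic mean inequality,

$$\sum_{L\ni P}\frac1{|L\cap S|}\ \ge\ \frac1t+\frac nk, \tag{1}$$

with equality only if those $n$ lines are all $k$-secants.

Sum (1) over $P\in S$. Every line of the plane contributes exactly $1$ to the left side, so

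$$n^2+n+1\ \ge\ \frac{|S|}{t}+\frac{n|S|}{k}\ =\ 1+\frac{n(k-1)}{t}+n^2-\frac{n(n-t)}{k}. \tag{2}$$

Cancel $n^2+1$ and multiply by $kt/n$. This gives $kt\ge k(k-1)-t(n-t)$, that is,

$$k(k-t-1)\le t(n-t). \tag{3}$$

Hence $k\le K$, which is (i).

If $k=K$, then equality holds in (3), hence in (2), hence in (1) for every $P\in S$. So each point of $S$ lies on one $t$-secant and on $n$ lines that are $K$-secants. Every line contains a point of $S$, so (ii) follows. ∎

## 3. Proof of (iii)

Suppose $k=K$. Since $k$-secants exist, the numbers

$$d=k-t\ge1\qquad\text{and}\qquad u=n+1-k\ge0$$

are integers. Equality in (3) reads $(t+d)(d-1)=t(u+d-1)$. Therefore

$$tu=d(d-1),\qquad t+u=n+1-d. \tag{4}$$

If $d=1$, then $u=0$, $t=n$ and $|S|=n^2+n$. So $S$ is the plane with one point removed.

Now let $d\ge2$. Then $u\ge1$, so some point lies outside $S$. The sum of $|L\cap S|$ over the lines $L$ through a point is $|S|+n$ if the point is in $S$, and $|S|$ if it is not. By (ii), both sums are congruent to $(n+1)t$ modulo $d$, so $d\mid n$. Thus $d$ is a power of a prime $p$, and (4) gives

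$$t+u\equiv1\pmod d .$$

In particular, $p$ does not divide both $t$ and $u$. Name them $x$ and $y$, in an order such that $p\nmid y$. From $xy=d(d-1)$ we get $d\mid x$. Hence $y\equiv1\pmod d$ and $1\le y\le d-1$. It follows that

$$y=1,\qquad x=d^2-d,\qquad n=x+y+d-1=d^2 .$$

It remains to read off the two sets.

- If $t=1$, then $k=d+1$. So $S$ has $n\sqrt n+1$ points and meets every line in $1$ or $\sqrt n+1$ points. It is a unital.
- If $u=1$, then $t=n-\sqrt n$, $k=n$ and $|S|=n^2-d$. The complement of $S$ has $d^2+d+1$ points and meets every line in $u=1$ or $u+d=d+1$ points. With its $(d+1)$-secants it forms a $2$-$(d^2+d+1,\,d+1,\,1)$ design, that is, a projective plane of order $d=\sqrt n$. It is a Baer subplane. ∎

## 4. Remarks

**1. The case $t=n+1$.** Here $S$ is the whole plane and $K=n+1$. Parts (i) and (ii) hold trivially, with equality in (i). So this case must be either excluded from (iii) or added to its list. The statement in [2] leaves the restriction $t\le n$ implicit.

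**2. The three families attain the bound.** Each has two intersection numbers $t<k$, namely $(1,\sqrt n+1)$, $(n-\sqrt n,\,n)$ and $(n,\,n+1)$. In each case $|S|=t+(k-1)n$ and (3) is an equality, so $k=K$. If a point of $S$ lies on exactly $j$ of the $t$-secants, summing over the lines through it gives $|S|+n=(n+1)k-j(k-t)$. Thus $j=1$, and $S$ is minimal.

**3. Weaker hypotheses.** Suppose only that $S$ is nonempty and has a $t$-secant through each of its points. Then the left sides of (1) sum to the number of lines meeting $S$. So (2) still holds, and equality forces every line to meet $S$. The whole theorem therefore holds for such sets; for the bound, this was noted in [2]. Also, the proof of (iii) works for any order $n$, provided that $K-t$ is $1$ or a prime power.

**4. Sources of the ideas.** Double counting with reciprocal weights is a classical device. A well-known example is the Motzkin–Conway proof of the de Bruijn–Erdős theorem (see [1]). The argument for $d\mid n$ is the standard one for sets with two intersection numbers [5, 7]. The alternative "unital or Baer subplane" in planes of prime power order goes back to Tallini Scafati's work on sets of type $(1,m)$ [7].
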